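\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sumprime}{\mathop{\sum\nolimits'}}
\newcommand{\prodprime}{\mathop{\prod\nolimits'}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Supercongruences via summation by parts]{Supercongruences for sporadic sequences via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two-term supercongruences of
Osburn, Sahu and Straub. One summation by parts replaces the induction over
base $p$ digits in the original proof. The method also settles their conjecture
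for Cooper's sequence $s_7$ at the prime $3$.
\end{abstract}

\maketitle

\section{Introduction}

The best known example of a \textit{two-term supercongruence} concerns the
Ap\'ery numbers
\begin{equation*}
  A(n) = \sum_{k=0}^n \binom{n}{k}^2 \binom{n+k}{k}^2 .
\end{equation*}
It states that
\begin{equation*}
  A(mp^r) \equiv A(mp^{r-1}) \pmod{p^{3r}}
\end{equation*}
whenever $p \geq 5$ is prime and $m, r \geq 1$. Gessel \cite{gessel} proved the
case $r=1$, and Coster \cite{coster} obtained the general case by adapting a
method of Beukers \cite{beukers}.

Similar behavior was observed by Cooper \cite{cooper} for two ``sporadic''
sequences which arose in his work on series for $1/\pi$. Zudilin's formulas for
them read, for $n \geq 1$,
\begin{equation*}
  s_7(n) = \sum_{k=0}^n \binom{n}{k}^2 \binom{n+k}{k} \binom{2k}{n}
\end{equation*}
and
\begin{equation}\label{eq:s18}
  s_{18}(n) = \sum_{k=0}^{[n/3]} (-1)^k \binom{n}{k} \binom{2k}{k}
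  \binom{2n-2k}{n-k} \left[ \binom{2n-3k-1}{n} + \binom{2n-3k}{n} \right].
\end{equation}

\begin{conjecture}[Cooper]\label{conj:cooper}
Let $m \geq 1$ and let $p$ be prime. Then $s_{18}(mp) \equiv s_{18}(m)$ modulo
$p^2$ and, if $p$ is odd, $s_7(mp) \equiv s_7(m)$ modulo $p^3$.
\end{conjecture}

Osburn, Sahu and Straub \cite{oss} placed $A(n)$ and $s_7(n)$ in the family
\begin{equation}\label{eq:S}
  \mathcal{S}(n;A,B,C) = \sum_{k=0}^n \binom{n}{k}^A \binom{n+k}{k}^B
  \binom{2k}{n}^C
\end{equation}
and established the next two theorems. Our aim is a simpler proof of the first,
which is their principal result. We prove its easier companion as well.

\begin{theorem}\label{thm:S}
If $A \geq 2$, $B, C \geq 0$ and $m, r \geq 1$ are integers and $p \geq 5$ is
prime, then
\begin{equation*}
  \mathcal{S}(mp^r;A,B,C) \equiv \mathcal{S}(mp^{r-1};A,B,C) \pmod{p^{3r}} .
\end{equation*}
\end{theorem}

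\begin{theorem}\label{thm:s18}
If $m, r \geq 1$ are integers and $p$ is an arbitrary prime, then
\begin{equation*}
  s_{18}(mp^r) \equiv s_{18}(mp^{r-1}) \pmod{p^{2r}} .
\end{equation*}
\end{theorem}

The difficulty in Theorem~\ref{thm:S} lies in the terms with $p \nmid k$ when
$A=2$. In general they are divisible only by $p^{2r}$, so a further factor $p^r$
has to come from cancellation. In \cite{oss}, this factor is found by cutting
the range of summation into half-blocks at each scale $p, p^2, \ldots, p^r$ and
removing the base $p$ digits of $k$ one at a time. The same kind of induction
appears in later work, such as Liu's refinement of Theorem~\ref{thm:S} modulo
$p^{3r+1}$ \cite{liu} and the treatment of the Almkvist--Zudilin numbers by
Alinquant and Osburn \cite{ao}. For other extensions of the Beukers--Coster
congruences, see \cite{pineda} and \cite{straub}.

We sum by parts instead. The sum of $1/j^2$ over the $j \leq k$ prime to $p$ is
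$p$-adically divisible by $k(k+1)(2k+1)$, just as $1^2 + \cdots + k^2$ is. These
three factors are the denominators which appear when Pascal's rule is applied to
the three binomial coefficients in \eqref{eq:S}. As a result, after one
summation by parts, \emph{each term} is divisible by $p^{3r}$. The digit
congruences \cite[Lemmas 2.4 and 2.5]{oss}, the blocks and the induction are no
longer needed. The same divisibility yields Jacobsthal's congruence, which is
quoted in \cite{oss}, in a few lines.

This summation by parts is the new step. The device itself is familiar from
identities for harmonic numbers (see, for instance, \cite{chj}), but we have not
seen it applied to these congruences. The other ingredients are known. The
separation of the indices divisible by $p$ goes back to \cite{gessel} and
\cite{beukers}, and we handle those indices as in \cite[Lemma 2.3]{oss}. For
Theorem~\ref{thm:s18} we keep the termwise approach of \cite{oss}, but need
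neither Jacobsthal's congruence nor its variants for negative entries and small
primes.

Both theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:x}
contains two further applications. One is the case $p=3$ of
Conjecture~\ref{conj:cooper} for $s_7$, which was left open in \cite{oss}.
Section~\ref{sec:concl} comments on the scope of the method.

\section{Proof of Theorems \ref{thm:S} and \ref{thm:s18}}\label{sec:proof}

We fix a prime $p$ and work in the ring $\Zp$ of rational numbers with
denominator prime to $p$. Thus $x \equiv y \pmod{M}$ means that
$x - y \in M\Zp$. A dash on a sum or product restricts it to indices prime to
$p$. For $k \geq 0$, put
\begin{equation*}
  H(k) = \sumprime_{j=1}^{k} \frac{1}{j^2} .
\end{equation*}
The first lemma collects classical congruences of Wolstenholme type in one
statement, and has the usual proof (compare \cite[Lemma 2.2]{oss}).

\begin{lemma}\label{lem:H}
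If $p \geq 5$, then $H(k) \equiv 0 \pmod{k(k+1)(2k+1)}$.
\end{lemma}

\begin{proof}
Let $q > 1$ be a power of $p$ dividing $k(k+1)(2k+1)$. Then $q$ divides one of
the pairwise coprime numbers $k$, $2k+1$, $k+1$. Accordingly, it divides the
number of integers in $(-k,k]$, $[-k,k]$ or $[-k,k+1]$, and the endpoint removed
from or added to $[-k,k]$ is a multiple of $p$. So the integers in $[-k,k]$
represent every invertible class modulo $q$ equally often. Doubling permutes
these classes, whence
\begin{equation*}
  2H(k) = \sumprime_{|j| \leq k} \frac{1}{j^2}
  \equiv \sumprime_{|j| \leq k} \frac{1}{(2j)^2} = \frac{H(k)}{2} \pmod{q} .
\end{equation*}
As $3/2$ is a unit, $q$ divides $H(k)$.
\end{proof}

Next, let $a \geq b \geq 0$ be multiples of $p$. In
$\binom{a}{b} = \prod_{j=1}^b (a-b+j)/j$, the factors with $p \mid j$ make up
$\binom{a/p}{b/p}$. Therefore
\begin{equation*}
  J(a,b) := \binom{a}{b} \Big/ \binom{a/p}{b/p}
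  = \prodprime_{0<j<b} \frac{a-b+j}{j}
\end{equation*}
is a unit. If $p$ is odd or $b/2$ is even, then no index equals $b/2$, and
pairing $j$ with $b-j$ gives
\begin{equation}\label{eq:pair}
  J(a,b) = \prodprime_{0<j<b/2} \left( 1 + \frac{a(a-b)}{j(b-j)} \right).
\end{equation}
Jacobsthal's congruence \cite{jacobsthal}, \cite{granville} follows in the
standard way.

\begin{lemma}\label{lem:J}
If $p \geq 5$, then $J(a,b) \equiv 1 \pmod{ab(a-b)}$.
\end{lemma}

\begin{proof}
The statement is symmetric in $b$ and $a-b$, so we may assume that $b$ divides
$a-b$ in $\Zp$. Expanding \eqref{eq:pair}, we then get
\begin{equation}\label{eq:expand}
  J(a,b) \equiv 1 + \frac{a(a-b)}{2} \sumprime_{0<j<b} \frac{1}{j(b-j)}
  \equiv 1 - \frac{a(a-b)}{2} H(b) \pmod{ab(a-b)},
\end{equation}
and $b$ divides $H(b)$ by Lemma~\ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Let $n = mp^r$, and write $\mathcal{B}(n,k)$ for the summand in \eqref{eq:S}.
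The identity $k\binom{n}{k} = n\binom{n-1}{k-1}$ shows that
\begin{equation}\label{eq:div}
  \binom{n}{k} \equiv 0 \pmod{n/d}, \qquad \text{where } d = \gcd(n,k).
\end{equation}

We first check that
\begin{equation}\label{eq:multiples}
  \mathcal{B}(n,k) \equiv \mathcal{B}(n/p,k/p) \pmod{n^3}
  \qquad \text{if } p \mid k .
\end{equation}
Both sides vanish if $C > 0$ and $2k < n$. Otherwise their ratio is a product of
factors $J(n,k)$, $J(n+k,k)$ and $J(2k,n)$, each of which is $1$ modulo $nd^2$
by Lemma~\ref{lem:J}. Since $(n/d)^2$ divides $\mathcal{B}(n,k)$, this gives
\eqref{eq:multiples}.

The right-hand sides of \eqref{eq:multiples} add up to
$\mathcal{S}(n/p;A,B,C)$, so the theorem will follow from
\begin{equation}\label{eq:units}
  \sumprime_{k=1}^{n} \mathcal{B}(n,k) \equiv 0 \pmod{n^3}.
\end{equation}
For $A \geq 3$, this holds termwise by \eqref{eq:div}. For $A = 2$, we have
$\mathcal{B}(n,k) = n^2 F(k)/k^2$ with
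\begin{equation*}
  F(k) = \binom{n-1}{k-1}^2 \binom{n+k}{k}^B \binom{2k}{n}^C .
\end{equation*}
As $H(0) = F(n+1) = 0$, summation by parts gives
\begin{equation}\label{eq:abel}
  \sumprime_{k=1}^{n} \mathcal{B}(n,k)
  = n^2 \sum_{k=1}^{n} H(k) \bigl( F(k) - F(k+1) \bigr).
\end{equation}
Fix $k \geq 1$, and let $I$ be the ideal of integers $x$ with
$H(k)\,x \equiv 0 \pmod{n}$. By Pascal's rule,
\begin{equation}\label{eq:pascal}
\begin{aligned}
  \binom{n-1}{k} + \binom{n-1}{k-1} &= \frac{n}{k} \binom{n-1}{k-1}, \\
  \binom{n+k+1}{k+1} - \binom{n+k}{k} &= \frac{n}{k+1} \binom{n+k}{k}, \\
  \binom{2k+2}{n} - \binom{2k}{n}
    &= \frac{n}{2k+1} \binom{2k+1}{n} + \frac{n}{2k+2} \binom{2k+2}{n}.
\end{aligned}
\end{equation}
Every denominator on the right divides $H(k)$ by Lemma~\ref{lem:H}, so the three
integers on the left lie in $I$. Modulo $I$, the step from $k$ to $k+1$ thus
changes the sign of the first binomial coefficient in $F(k)$, which is squared,
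and preserves the other two. Hence $F(k) - F(k+1) \in I$. Each term of the sum
on the right of \eqref{eq:abel} is therefore divisible by $n$, which proves
\eqref{eq:units}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:s18}]
Write $\mathcal{D}(n,k)$ for the summand in \eqref{eq:s18}, and again let
$n = mp^r$ and $d = \gcd(n,k)$. As in \cite{oss}, we use the super Catalan
number \cite{gessel-ballot}
\begin{equation*}
  \binom{2k}{k} \binom{2n-2k}{n-k} \Big/ \binom{n}{k}
  = \frac{(2k)!\,(2n-2k)!}{k!\,(n-k)!\,n!} .
\end{equation*}
It is an integer, by Legendre's formula and the inequality
$[2x]+[2y] \geq [x]+[y]+[x+y]$. It is even, because $2^j$ divides $(2j)!/j!$
while $n!$ contains fewer than $n$ factors $2$. By \eqref{eq:div}, it follows
that
\begin{equation}\label{eq:Ddiv}
  \mathcal{D}(n,k) \equiv 0 \pmod{2(n/d)^2}.
\end{equation}
In particular, the terms with $p \nmid k$ vanish modulo $n^2$.

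Now let $p \mid k$. The bracket in \eqref{eq:s18} equals
$\frac{3n-6k}{2n-3k}\binom{2n-3k}{n}$, and the fraction depends only on $k/n$.
Hence $\mathcal{D}(n,k) = \lambda\, \mathcal{D}(n/p,k/p)$ with the unit
\begin{equation*}
  \lambda = (-1)^{k-k/p} J(n,k)\, J(2k,k)\, J(2n-2k,n-k)\, J(2n-3k,n).
\end{equation*}
If $p$ is odd or $d/2$ is even, then the sign is $+1$ and \eqref{eq:pair} gives
$\lambda \equiv 1 \pmod{d^2}$. Otherwise $p=2$ and $d/2$ is odd, and we use that
a unit is $1$ modulo $2$. In both cases $2(\lambda-1) \equiv 0 \pmod{d^2}$. With
\eqref{eq:Ddiv}, this shows that
$\mathcal{D}(n,k) \equiv \mathcal{D}(n/p,k/p) \pmod{n^2}$, and summing over $k$
completes the proof.
\end{proof}

\section{Comments on direct generalizations}\label{sec:x}

We give two more uses of the summation by parts \eqref{eq:abel}. Neither is
needed for the theorems above.

\begin{example}
In the spirit of \cite{straub}, each binomial coefficient may be given its own
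parameter. For $A \geq 2$ and positive integers $a_i$, $b_i$, $c_i$, the sequence
\begin{equation*}
  \sum_{k \geq 0} \, \prod_{i=1}^{A} \binom{a_i n}{k}
  \prod_{i=1}^{B} \binom{b_i n + k}{k} \prod_{i=1}^{C} \binom{2k}{c_i n}
\end{equation*}
satisfies the congruence of Theorem~\ref{thm:S}, with the same proof. Indeed,
$n/d$ divides each $\binom{a_i n}{k}$, and the moduli supplied by
Lemma~\ref{lem:J} are still multiples of $nd^2$. When $A=2$, the square in $F(k)$
becomes $a_1 a_2 \binom{a_1 n-1}{k-1} \binom{a_2 n-1}{k-1}$. We apply
\eqref{eq:pascal} with $a_i n$, $b_i n$, $c_i n$ in place of $n$, and the two
changes of sign cancel as before.
\end{example}

\begin{example}
It is conjectured in \cite{oss} that, for all $m, r \geq 1$,
\begin{equation}\label{eq:three}
  s_7(m3^r) \equiv s_7(m3^{r-1}) \pmod{3^{3r}} .
\end{equation}
We prove this, and with it the remaining case of Conjecture~\ref{conj:cooper}.
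Take $p = 3$, $n = m3^r$ and $(A,B,C) = (2,1,1)$, and set
\begin{equation*}
  Q(k) = \sum_{j=1}^k j^2 = \frac{k(k+1)(2k+1)}{6}, \qquad
  M_i = \sum_{k=0}^n k^i \mathcal{B}(n,k).
\end{equation*}
The substitute for Lemma~\ref{lem:H} is
\begin{equation}\label{eq:H3}
  H(k) \equiv Q(k) \pmod{k(k+1)(2k+1)} .
\end{equation}
To see this, use inversion in place of doubling in the proof of that lemma. It
gives $H(k) \equiv Q(k) - 9Q(l) \pmod{q}$, where $l = [k/3]$. According as $q$
divides $k$, $2k+1$ or $k+1$, it divides $3l$, $3(2l+1)$ or $3(l+1)$, and so it
divides $9Q(l)$.

By \eqref{eq:H3}, the proof of \eqref{eq:units} applies with $H - Q$ in place of
$H$. It yields
\begin{equation}\label{eq:units3}
  \sumprime_{k=1}^n \mathcal{B}(n,k) \equiv n^2 \sum_{k=1}^n k^2 F(k) = M_4
  \pmod{n^3}.
\end{equation}
For $3 \mid b$, congruence \eqref{eq:H3} also gives $H(b) \equiv b/6 \pmod{b}$.
Thus \eqref{eq:expand} becomes $J(a,b) \equiv 1 - ab(a-b)/12$ modulo $ab(a-b)$,
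a statement which is again symmetric in $b$ and $a-b$. If $3 \mid k$ and
$n/2 \leq k \leq n$, then, since $9$ divides $nd^2$,
\begin{align*}
  \frac{\mathcal{B}(n/3,k/3)}{\mathcal{B}(n,k)}
  &\equiv 1 + \frac{2nk(n-k) + nk(n+k) + 2nk(2k-n)}{12} \\
  &\equiv 1 + \frac{n^2 k}{12} \pmod{nd^2}.
\end{align*}
So, for all multiples $k$ of $3$, the difference
$\mathcal{B}(n/3,k/3) - \mathcal{B}(n,k)$ is congruent to
$n^2 k\, \mathcal{B}(n,k)/12$ modulo $n^3$. For $3 \nmid k$, the latter quantity
vanishes modulo $n^3$ by \eqref{eq:div}. Together with \eqref{eq:units3}, this
shows that
\begin{equation}\label{eq:defect}
  s_7(n) - s_7(n/3) \equiv M_4 - \frac{n^2}{12} M_1 \pmod{n^3}.
\end{equation}

Finally, let $G(k) = (k-1)k^2(2k-n)(2k-n-1)\,\mathcal{B}(n,k)$. Then
$G(0) = G(n+1) = 0$ and
\begin{equation*}
  G(k+1) = 2k(2k+1)(n-k)^2(n+k+1)\,\mathcal{B}(n,k).
\end{equation*}
Summing $G(k+1) - G(k)$ over $0 \leq k \leq n$, we obtain
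\begin{equation*}
  12 M_4 - 5n(n+3) M_3 + n(4n^2+3n-3) M_2 + 2n^2(n+1) M_1 = 0 .
\end{equation*}
As $n$ divides $k\binom{n}{k}$, we know that $n$ divides $M_1$ and that $n^2$
divides $M_2$ and $M_3$. Hence $12 M_4 \equiv -2n^2 M_1 \equiv n^2 M_1$ modulo
$3n^3$. The right-hand side of \eqref{eq:defect} therefore vanishes modulo
$n^3$, which proves \eqref{eq:three}.
\end{example}

\section{Concluding remarks}\label{sec:concl}

The proof indicates why the factor $\binom{2k}{n}$ is allowed in \eqref{eq:S}:
its denominators in \eqref{eq:pascal} divide $H(k)$. The factor $\binom{3k}{n}$
would bring in $3k+1$ and $3k+2$, which in general do not. The supercongruence
does fail for it, since $\sum_k \binom{n}{k}^2 \binom{3k}{n}$ equals $27$ for
$n=2$ and is congruent to $102$ modulo $5^3$ for $n = 10$.

We have not addressed the sharper congruences conjectured in \cite{oss} for
$s_7$ at $p=2$ and for $s_{18}$ at $p = 2, 3$. It would also be interesting to
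know how far summation by parts shortens the proofs of Liu's refinement
\cite{liu} and of the supercongruence in \cite{ao}.

\end{document}
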